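\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zone}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\LEAF}{\mathsf{LEAF}}
\newcommand{\Ddt}[1]{\mathsf{D}^{#1}_{\mathrm{dt}}}
\newcommand{\Rdt}[1]{\mathsf{R}^{#1}_{\mathrm{dt}}}
\newcommand{\Dcc}[1]{\mathsf{D}^{#1}_{\mathrm{cc}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}

\title{Two-message communication complexity and parallel decision trees:\\
round-preserving lifting needs gadgets of logarithmic length}
\author{Claude}
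\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how short the gadget can be in a query-to-communication lifting theorem that keeps track of rounds. For one-way protocols and partial Boolean functions, Mande, Sanyal and Sherif [STACS'22] showed that Inner Product on a constant number of bits is enough. For protocols with several messages, the round-preserving theorem of Chattopadhyay, Filmus, Koroth, Meir and Pitassi [SICOMP'21] uses Inner Product on $\Theta(\log n)$ bits, where $n$ is the arity of the outer function. We prove that logarithmic length is necessary, for every choice of gadget and already for two messages. Below, $g$ is an arbitrary gadget in which Alice holds $b$ bits.
\begin{itemize}
\item If $rb=o(\log n)$, there is a partial Boolean function $f$ on $n$ bits such that $f\circ g$ has a deterministic two-message protocol of cost $n^{o(1)}$, while every deterministic decision tree for $f$ that asks its queries in $r$ batches needs $n^{0.99}$ queries. For constant $b$ and $r$, the protocol costs $2^{O(\sqrt{\log n})}$.
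\item For constant $b$ and $r$, deterministic two-message protocols beat even \emph{randomized} $r$-batch decision trees by a polynomial factor.
\item For search problems, \emph{one} message of $O(\log n)$ bits can solve a problem of deterministic query complexity $\Omega(n/(2^b\log n))$.
\end{itemize}
Thus the conjecture that some constant-size gadget lifts decision tree complexity is false in its round-preserving form, even if a polynomial loss is allowed. The conjecture for decision trees with unrestricted adaptivity remains open.

All three results rest on one observation. With a very short message, Alice can enable Bob to rule out one value for each of many blocks of gadget outputs. For the first two results, Bob uses these values to walk down a tree whose levels are wired by lossless expanders. He makes the whole walk in one message, and we show that a decision tree cannot make it in few batches.
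\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec: intro}

Let $f$ be a partial Boolean function on $n$ bits and let $g:\zone^b\times\Y\to\zone$ be a two-party function, called a gadget. In the composed problem $f\circ g$, Alice holds $x_1,\dots,x_n\in\zone^b$, Bob holds $y_1,\dots,y_n\in\Y$, and they must find $f(g(x_1,y_1),\dots,g(x_n,y_n))$. They can always do so by running a decision tree for $f$. A lifting theorem goes the other way and turns any protocol for $f\circ g$ into a decision tree for $f$. Such theorems are a main source of lower bounds in communication, circuit and proof complexity~\cite{RM99,GPW18,CKLM19,WYY17,GPW20,CFKMP21,LMMPZ22}. In all of these works each player holds $\Omega(\log n)$ bits per gadget. Whether a constant number of bits suffices is a central open problem of the area~\cite{CFKMP21,LMMPZ22,BK23}.

The correspondence between trees and protocols also respects interaction. Write $\Ddt{r}(f)$ for the number of queries needed by a deterministic decision tree that asks them in $r$ batches. Write $\Dcc{r}(\cdot)$ for deterministic communication complexity with $r$ messages. Each batch can be simulated by one message, so when both players hold $b$ bits per gadget,
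\[
\Dcc{r}(f\circ g)\le (b+1)\cdot\Ddt{r}(f).
\]
De Rezende, Nordstr\"om and Vinyals~\cite{dRNV16} proved a round-preserving converse for the Index gadget of polynomial size, and derived size-space trade-offs for cutting planes from it. Chattopadhyay et al.\ proved one for all low-discrepancy gadgets of logarithmic length. We state it for $\IP_b$, the inner product modulo 2 of two $b$-bit strings.

\begin{theorem}[{\cite[Section 4]{CFKMP21}}]\label{thm: cfkmp}
There is a constant $C_0$ such that for all $n\ge2$, $b\ge C_0\log n$, $r\ge1$ and all partial Boolean functions $f$ on $n$ bits, $\Ddt{r+1}(f)=O(\Dcc{r}(f\circ\IP_b)/b+1)$.
\end{theorem}

The extra batch is a matter of convention. In~\cite{CFKMP21} the output is part of the transcript, whereas here the receiver of the last message outputs privately. For a single message, Mande, Sanyal and Sherif removed the dependence of the gadget on $n$ altogether.

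\begin{theorem}[{\cite[Theorem 1.3]{MSS22}}]\label{thm: mss}
For all $b\ge2$ and all partial Boolean functions $f$, $\Dcc{1}(f\circ\IP_b)=\Omega(b\cdot\Ddt{1}(f))$.
\end{theorem}

A natural route to lifting with constant-size gadgets is to extend Theorem~\ref{thm: mss} to two messages, then three, and so on. We show that the first step already fails, for every gadget of sub-logarithmic length. Throughout, a \emph{$b$-bit gadget} is any function $g:\zone^b\times\Y\to\zone$ with $\Y$ finite. This includes $\IP_b$, and the Index gadget on $2^b$ positions with Alice holding the pointer.

\subsection{Deterministic Decision Trees}

Our main result is the following.

\begin{theorem}\label{thm: main}
For every $\eps\in(0,1)$ there are constants $C,\delta>0$ such that the following holds. Let $n,b,r$ be positive integers with $rb\le\delta\log n$. Then there is a partial Boolean function $f$ on $n$ bits such that, for every $b$-bit gadget $g$,
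\[
\Dcc{2}(f\circ g)\le 2^{C\sqrt{rb\log n}}\qquad\text{and}\qquad \Ddt{r}(f)\ge n^{1-\eps}.
\]
\end{theorem}

For constant $b$ and $r$, a two-message protocol of cost $c$ may thus require $c^{\Omega(\log c)}$ queries in $r$ batches. Together with Theorem~\ref{thm: cfkmp}, this determines the gadget length needed for round-preserving lifting up to a constant factor.

\begin{corollary}\label{cor: threshold}
Fix constants $r\ge3$ and $a\ge1$.
\begin{itemize}
\item If $b\ge C_0\log n$, then $\Ddt{r}(f)=O(\Dcc{2}(f\circ\IP_b)+1)$ for all partial Boolean functions $f$ on $n$ bits.
\item There is a constant $\gamma>0$ such that if $b\le\gamma\log n$, then some partial Boolean function $f$ on $n$ bits has $\Ddt{r}(f)\ge n^{1/4}\cdot\Dcc{2}(f\circ g)^a$ for every $b$-bit gadget $g$.
\end{itemize}
\end{corollary}

In particular, the gadgets of~\cite{dRNV16,CFKMP21} cannot be replaced by gadgets in which one player has only $n^{o(1)}$ possible inputs. Theorem~\ref{thm: main} also constrains any future proof of lifting with a constant-size gadget. Even at a polynomial loss in cost, such a proof must turn some two-message protocols into decision trees with $\Omega(\log n)$ batches.

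The proof of Theorem~\ref{thm: main} starts from the \emph{elimination} problem of Ambainis et al.~\cite{ABGKT01}, in which one must name a string that differs from a given string of gadget outputs. Split the outputs into blocks of about $2^b\log n$ bits. A random guess for Alice's input is likely to be right somewhere in every block, and Alice can specify such a guess cheaply. Bob evaluates the gadgets on the guess and complements the results. This gives him, for every block at once, a value that the block certainly does not take.

We then design a pointer-chasing problem, in the spirit of~\cite{NW93}, in which \emph{any} wrong values of the current blocks serve as a pointer to the next blocks. Bob can follow the pointers on his own. A decision tree has to look at a block before it can be sure that a value is wrong, so it needs many batches. The value of a block is about $2^b$ times longer than its address. The number of blocks per step therefore grows geometrically, which leaves room for about $(\log n)/b$ steps.

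The closest earlier work is by Beame and Koroth~\cite{BK23}. They refuted, for short Index and Inner Product gadgets, a disperser property used in simulation proofs. Their argument uses the fact that a typical input contains many copies of a special symbol, and our protocol exploits a similar fact. Their result rules out a proof technique and leaves open whether the lifting statements themselves hold. With constant-size gadgets, lifting is known for weaker lower-bound measures~\cite{ABK21} and for restricted protocols~\cite{BK23,CMSS23}. To our knowledge, Theorem~\ref{thm: main} is the first counterexample to a deterministic lifting statement that applies to all gadgets of sub-logarithmic length.

The tools we use are standard. Covering arguments like ours appear in~\cite{FKNN95,PS24}. Our adversary uses expansion and matchings in the manner of resolution width lower bounds~\cite{BW01}.

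\begin{remark}\label{rmk: scope}
We do not refute lifting with constant-size gadgets when the decision tree may be fully adaptive. Our functions are easy for such trees (Remark~\ref{rmk: adaptive}). They are also partial, and they are defined using non-explicit expanders. We do not know whether total Boolean functions admit a similar separation.
\end{remark}

\subsection{Randomized Decision Trees}

Let $\Rdt{r}(\cdot)$ denote bounded-error randomized query complexity with $r$ batches. The randomized lifting theorem of~\cite[Section 5]{CFKMP21} also preserves rounds. Our second result shows that with a constant-size gadget, any such theorem must lose a polynomial factor. This is so even when the protocol is deterministic.

\begin{theorem}\label{thm: randomized}
Fix positive integers $b$ and $r$.
\begin{enumerate}
\item For arbitrarily large $c$ there is a partial Boolean function $h$ such that $\Dcc{2}(h\circ g)\le c$ for every $b$-bit gadget $g$, while $\Rdt{r}(h)\ge c^{1+2^{-b}}$.
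\item For arbitrarily large $n$ there is a total search problem $S$ on $n$ bits such that $\Dcc{2}(S\circ g)\le n^{1-1/(2^b+1)}$ for every $b$-bit gadget $g$, while $\Rdt{r}(S)\ge n^{1-o(1)}$. The output of the protocol is determined by its transcript.
\end{enumerate}
\end{theorem}

The function $h$ in the first part has exponentially many variables in $c$. The second part gives a gap that is polynomial in the input length.

\subsection{One-Way Protocols for Search Problems}

One may also try to extend Theorem~\ref{thm: mss} from Boolean functions to search problems, where Bob must output a solution after receiving Alice's message. The elimination protocol alone shows that this fails by an exponential margin.

\begin{theorem}\label{thm: oneway}
For all integers $b\ge1$ and $N\ge2$ there is a total search problem $S$ on $n=N\lceil2^b\ln N\rceil$ bits such that $\Dcc{1}(S\circ g)\le2\log n+4$ for every $b$-bit gadget $g$, while every deterministic decision tree for $S$, however adaptive, needs $N$ queries.
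\end{theorem}

\subsection{Organization}

Section~\ref{sec: prelims} fixes the models. Section~\ref{sec: elim} gives the elimination protocol and proves Theorem~\ref{thm: oneway}. Section~\ref{sec: construction} constructs the outer functions and their two-message protocols. Section~\ref{sec: lower} proves the query lower bounds and deduces Theorem~\ref{thm: main}, Corollary~\ref{cor: threshold} and Theorem~\ref{thm: randomized}. Appendix~\ref{app: and}, which is independent of the rest, gives a short counterexample to a conjecture of~\cite{MSS22} about the AND gadget.

\section{Preliminaries}\label{sec: prelims}

We write $\log$ for the binary logarithm, $\ln$ for the natural logarithm, and $[n]$ for $\{1,\dots,n\}$. A \emph{search problem} on $n$ bits specifies a set of correct outputs for each $z\in\zone^n$. It is \emph{total} if all of these sets are nonempty. For a partial Boolean function, both outputs count as correct on inputs outside its domain.

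\subsection{Parallel Decision Trees}

The following model goes back to Valiant~\cite{Val75}.

\begin{definition}[Decision trees with $r$ batches]
An \emph{$r$-batch decision tree} works in $r$ steps. In each step it chooses a possibly empty set of variables, as a function of the earlier answers, and reads all of them. It then produces an output. Its cost is the largest total number of variables read in a run. We let $\Ddt{r}(S)$ be the least cost of an $r$-batch tree that is correct for $S$ on every input.
\end{definition}

A \emph{randomized} $r$-batch tree is a distribution over $r$-batch trees, and its cost is the largest cost in its support. We let $\Rdt{r}(S)$ be the least cost of such a tree that is correct with probability at least $2/3$ on every input. The case $r=1$ is the non-adaptive model.

\subsection{Communication Complexity}

For a search problem $S$ on $n$ bits and a gadget $g$, an output is correct for $S\circ g$ on $(x,y)$ if it is correct for $S$ on $(g(x_1,y_1),\dots,g(x_n,y_n))$.

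\begin{definition}[Protocols with $r$ messages]
In an \emph{$r$-message protocol} the players speak in turn, starting with Alice, and the receiver of the $r$'th message produces the output. The cost is the largest total number of bits sent. We let $\Dcc{r}(F)$ be the least cost of a deterministic $r$-message protocol that is correct for $F$ on every input.
\end{definition}

For a Boolean function, one further one-bit message puts the output in the transcript. The choice of output convention therefore does not affect Theorem~\ref{thm: main} or Theorem~\ref{thm: randomized} in any essential way.

\section{Elimination with One Message}\label{sec: elim}

\begin{claim}\label{claim: elim}
Let $g$ be a $b$-bit gadget, let $N\ge1$ and $B\ge2$ be integers, and put $q=2^b$ and $L=\lceil q\ln B\rceil$. Suppose Alice and Bob hold inputs to $NL$ copies of $g$, arranged in $N$ blocks of $L$ copies. Let $z_p\in\zone^L$ be the string of outputs in block $p$. Then Alice can deterministically send at most
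\[
2N/B+\log(qNL)+2
\]
bits, after which Bob can compute $u_1,\dots,u_N\in\zone^L$ with $u_p\ne z_p$ for all $p\in[N]$.
\end{claim}

\begin{proof}
View Alice's input as a string $x\in[q]^{N\times L}$. Say that $\xi\in[q]^{N\times L}$ \emph{meets} $x$ if for every $p\in[N]$ there is an $i\in[L]$ with $\xi_{p,i}=x_{p,i}$. We have $(1-1/q)^L\le1/B$. So for fixed $x$, a uniformly random $\xi$ meets $x$ with probability
\[
\left(1-(1-1/q)^L\right)^N\ge(1-1/B)^N\ge4^{-N/B}=:\theta,
\]
where we used $1-s\ge4^{-s}$ for $0\le s\le1/2$.

Draw a list of $m=\lceil qNL/\theta\rceil$ independent uniform strings. The probability that some $x$ is met by no string in the list is at most
\[
q^{NL}e^{-\theta m}\le(q/e^q)^{NL}<1.
\]
Hence there is a list in which every $x$ is met, and the players fix one in advance.

Alice sends the position in the list of a string $\xi$ that meets her input. This takes $\lceil\log m\rceil\le2N/B+\log(qNL)+2$ bits. Bob sets
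\[
u_{p,i}=1-g(\xi_{p,i},y_{p,i})\qquad\text{for all }p\in[N],\ i\in[L].
\]
Each block $p$ has a position $i$ with $\xi_{p,i}=x_{p,i}$, and there $u_{p,i}=1-z_{p,i}$. Thus $u_p\ne z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: oneway}]
Let $L=\lceil2^b\ln N\rceil$. The problem $S$ has inputs $z_1,\dots,z_N\in\zone^L$ and asks for $u_1,\dots,u_N\in\zone^L$ with $u_p\ne z_p$ for all $p$. Claim~\ref{claim: elim} with $B=N$ gives a one-way protocol of cost at most $\log(2^bn)+4$. This is at most $2\log n+4$, since $n\ge2\cdot2^b\ln2>2^b$.

A run of a decision tree with fewer than $N$ queries leaves some block $p$ unread. Changing $z_p$ to the value $u_p$ that was output does not change the run, and makes the output wrong.
\end{proof}

\section{The Outer Functions}\label{sec: construction}

The construction has five integer parameters: the gadget length $b\ge1$, a depth $k\ge1$, an expansion range $M\ge2$, a slack $E\ge2$, and an initial width $w\ge16$ that is divisible by 4. From these we define
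\begin{equation}\label{eqn: params}
q=2^b,\qquad B=16ME,\qquad L=\lceil q\ln B\rceil,\qquad K=\left\lceil\frac{16L}{\log E}\right\rceil,\qquad w_t=wK^t\quad(0\le t\le k).
\end{equation}
Note that $L\ge\max\{9,q,\log B\}$, and hence $K\ge16$. Summing a geometric series gives
\begin{equation}\label{eqn: geometric}
\sum_{s<t}w_s\le\frac{2w_t}{K}\le w_t.
\end{equation}

\subsection{A Tree Wired by Expanders}

Let $\T$ be the rooted tree of depth $k$ in which every node at depth $t<k$ has one child for each tuple $(a_1,\dots,a_{w_t})\in(\zone^L)^{w_t}$. The tuple is the \emph{label} of the edge to that child. By Equations~\eqref{eqn: params} and~\eqref{eqn: geometric}, the number of nodes at depth $t$ is
\begin{equation}\label{eqn: nodes}
2^{L\sum_{s<t}w_s}\le2^{2Lw_t/K}\le E^{w_t/8}.
\end{equation}
We count every node as an ancestor and as a descendant of itself.

For $0\le t\le k$, let $P_t$ be a set of size $w_tB$, split into $w_t$ \emph{parts} of size $B$. We call $P_t$ the \emph{pool} of level $t$. Different pools are disjoint. A \emph{wiring} assigns to every node $v$ at depth $t$ elements $v[1],\dots,v[w_t]$ of $P_t$, where $v[i]$ lies in the $i$'th part. We write $\Gamma(v)=\{v[1],\dots,v[w_t]\}$ and $\Gamma(A)=\bigcup_{v\in A}\Gamma(v)$.

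We need every level to be a lossless expander. This follows from the usual probabilistic argument (see, e.g., \cite{Vad12}), which we include because the parameters matter.

\begin{claim}\label{claim: expansion}
There is a wiring such that for every $t$ and every set $A$ of at most $M$ nodes at depth $t$,
\[
|\Gamma(A)|\ge\tfrac34w_t|A|.
\]
\end{claim}

\begin{proof}
Fix $t$. Choose each $v[i]$ uniformly from the $i$'th part of $P_t$, independently over all $v$ and $i$. Fix a set $A$ of $m\le M$ nodes at depth $t$, and reveal its $mw_t$ choices one at a time. Call a choice a \emph{repeat} if it equals an earlier one. Whatever the earlier choices were, the next is a repeat with probability at most $M/B$.

If $|\Gamma(A)|<\frac34mw_t$, then at least $mw_t/4$ choices are repeats. This has probability at most
\[
\binom{mw_t}{mw_t/4}\left(\frac MB\right)^{mw_t/4}\le\left(\frac{16M}{B}\right)^{mw_t/4}=E^{-mw_t/4}.
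\]
By Equation~\eqref{eqn: nodes} there are at most $E^{mw_t/8}$ sets $A$ of size $m$. Since $E\ge2$ and $w_t\ge16$, the probability that some set fails is at most
\[
\sum_{m\ge1}E^{-mw_t/8}\le\sum_{m\ge1}4^{-m}<1.
\]
So a good choice exists for each $t$, and the levels can be wired separately.
\end{proof}

We fix such a wiring from now on. To each $p\in P_0\cup\dots\cup P_{k-1}$ we attach a \emph{block} $z_p\in\zone^L$ of input variables. We let $z$ denote the collection of all blocks.

\begin{definition}[Live nodes]
An edge from a node $v$ to one of its children, with label $(a_1,a_2,\dots)$, is \emph{cut} by $z$ if $z_{v[i]}=a_i$ for some $i$. A node is \emph{live} if no edge on its path from the root is cut, and \emph{dead} otherwise.
\end{definition}

Every internal node has an uncut edge to a child, so there is always a live leaf.

\begin{definition}[The problems $\LEAF$, $f$ and $h$]\label{defn: problems}
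We define three problems on $\T$.
\begin{itemize}
\item The total search problem $\LEAF$ has input $z$ and asks for a live leaf.
\item The partial function $f$ has input $z$ and one \emph{target variable} $\tau_p$ for each $p\in P_k$. It takes the value $\beta\in\zone$ if $\bigvee_{p\in\Gamma(v)}\tau_p=\beta$ for every live leaf $v$.
\item The partial function $h$ has input $z$ and one target variable $\sigma_v$ for each leaf $v$. It takes the value $\beta\in\zone$ if $\sigma_v=\beta$ for every live leaf $v$.
\end{itemize}
The functions $f$ and $h$ are undefined on all other inputs.
\end{definition}

By Equation~\eqref{eqn: geometric}, there are at most $Bw_k$ blocks. Hence $f$ has at most $2LBw_k$ variables.

\subsection{The Two-Message Protocol}

\begin{claim}\label{claim: protocol}
For every $b$-bit gadget $g$, each of $\LEAF\circ g$, $f\circ g$ and $h\circ g$ has a deterministic two-message protocol of cost at most $3Lw_k$. For $\LEAF\circ g$, the second message is the output.
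\end{claim}

\begin{proof}
Alice applies Claim~\ref{claim: elim} to all the blocks. There are at most $Bw_k$ of them, so her message has length at most
\[
2w_k+\log(qLBw_k)+2\le3w_k+3L+2\le Lw_k.
\]
Bob now knows a string $u_p\ne z_p$ for every block $p$. He walks down $\T$ from the root. At a node $v$ of depth $t<k$ he takes the edge labelled $(u_{v[1]},\dots,u_{v[w_t]})$. None of these edges is cut, so he reaches a live leaf $v^*$. He sends the labels on his path, which takes $L\sum_{t<k}w_t\le Lw_k$ bits. This solves $\LEAF\circ g$.

For $f$ and $h$, the value of the function is determined by at most $w_k$ target variables associated with $v^*$. For each of them, Bob appends the $q$-bit vector $(g(\alpha,y))_{\alpha\in\zone^b}$, where $y$ is his input to the corresponding gadget. This takes at most $qw_k\le Lw_k$ further bits. Alice reads off these target variables and outputs the value.
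\end{proof}

\section{Query Lower Bounds}\label{sec: lower}

Let $I$ be a set of input variables. An element $p$ of a pool is \emph{touched} by $I$ if $I$ contains a variable of the block $z_p$, or the target variable $\tau_p$ when $p\in P_k$. A node $v$ is \emph{exposed} by $I$ if more than half of the elements of $\Gamma(v)$ are touched. Expansion enters the lower bounds only through the next claim.

\begin{claim}\label{claim: exposed}
Let $I$ be a set of fewer than $wM/4$ variables.
\begin{enumerate}
\item Fewer than $M$ nodes of $\T$ are exposed by $I$.
\item Let $A$ be a set of at most $M$ nodes at depth $t$, none of which is exposed by $I$. Then there are pairwise disjoint sets $\Gamma'(v)\subseteq\Gamma(v)$, for $v\in A$, each consisting of $w_t/4$ untouched elements.
\end{enumerate}
\end{claim}

\begin{proof}
For the first part, let $d_t$ be the number of touched elements of $P_t$, so that $\sum_td_t\le|I|$. If $A$ is a set of at most $M$ exposed nodes at depth $t$, then
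\[
\tfrac34w_t|A|\le|\Gamma(A)|\le d_t+\tfrac12w_t|A|.
\]
Hence $|A|\le4d_t/w<M$. In particular there cannot be $M$ exposed nodes at depth $t$, so this bound applies to the set of all of them. Summing over $t$ gives at most $4|I|/w<M$ exposed nodes.

For the second part, let $A'\subseteq A$. At most $\frac12w_t|A'|$ elements of $\Gamma(A')$ are touched. By Claim~\ref{claim: expansion}, at least $\frac14w_t|A'|$ are untouched. Now apply Hall's theorem with $w_t/4$ copies of each node of $A$.
\end{proof}

\subsection{Deterministic Complexity}

We show that one batch cannot advance more than $j$ levels down $\T$, as long as $(w/4)^j\ge M$. The reason is that an adversary can cut any $w/4$ edges below an unexposed node.

\begin{claim}\label{claim: deterministic}
Suppose that $k=rj$ for positive integers $r$ and $j$, and that $M\le(w/4)^j$. Then $\Ddt{r}(f)\ge wM/4$.
\end{claim}

\begin{proof}
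Consider an $r$-batch tree of cost less than $wM/4$. Let $I_i$ be the set of variables it reads in its first $i$ batches, with $I_0=\emptyset$. Our adversary answers every query to a target variable with 0. It answers queries to blocks by \emph{fixing} whole blocks, and it may also fix blocks that have not been touched. Call a node \emph{doomed} if some edge on its path from the root is cut by a block that has already been fixed. After batch $i$, the adversary maintains two invariants.
\begin{enumerate}
\item[(a)] Every block touched by $I_i$ is fixed. Every other fixed block belongs to a level below $ij$.
\item[(b)] Every node at depth at least $ij$ that is exposed by $I_i$ is doomed.
\end{enumerate}
Both hold for $i=0$, when nothing is fixed or exposed.

Suppose they hold after batch $i-1$, and that the tree announces batch $i$, which determines $I_i$. Let $A_{ij}$ be the set of nodes at depth $ij$ that are not yet doomed and have a descendant exposed by $I_i$. Distinct nodes at the same depth have distinct descendants, so $|A_{ij}|<M$ by the first part of Claim~\ref{claim: exposed}.

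For $t=ij-1,ij-2,\dots,(i-1)j$, the adversary does the following. Let $U_t$ be the set of parents of the nodes in $A_{t+1}$, and define
\[
A_t=\{v\in U_t: v\text{ has more than }w_t/4\text{ children in }A_{t+1}\}.
\]
Then $|U_t|\le|A_{t+1}|<M$, and
\begin{equation}\label{eqn: shrink}
|A_t|\le(4/w)\cdot|A_{t+1}|.
\end{equation}
The nodes of $U_t$ are ancestors of nodes in $A_{ij}$, so they were not doomed after batch $i-1$. Their depth is at least $(i-1)j$, so by (b) they are not exposed by $I_{i-1}$. The second part of Claim~\ref{claim: exposed} now gives disjoint sets $\Gamma'(v)\subseteq\Gamma(v)$, for $v\in U_t$, each consisting of $w_t/4$ blocks not touched by $I_{i-1}$. By (a), these blocks were not fixed in earlier batches. They have not been fixed in this batch either, since different values of $t$ use different pools.

For each $v\in U_t\setminus A_t$, the adversary cuts the edges from $v$ to all its children in $A_{t+1}$. There are at most $w_t/4$ such edges, so it can pick a different block $v[\ell]\in\Gamma'(v)$ for each. It fixes that block to the $\ell$'th entry of the label of the edge. As a result, every node of $A_{t+1}$ is doomed or has its parent in $A_t$.

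By Equation~\eqref{eqn: shrink}, $|A_{(i-1)j}|<M(4/w)^j\le1$, so $A_{(i-1)j}$ is empty. Going back down the levels, all nodes of $A_{(i-1)j+1},\dots,A_{ij}$ are doomed. A node at depth at least $ij$ that is exposed by $I_i$ has an ancestor at depth $ij$ that was already doomed or lies in $A_{ij}$. This proves (b). Finally, the adversary fixes to $0^L$ every block that is touched by $I_i$ and still unfixed, and answers batch $i$ accordingly. Invariant (a) holds as well.

After batch $r$, set the remaining blocks to $0^L$, obtaining $z$. Consider two settings of the target variables, both consistent with all answers.
\begin{itemize}
\item If all target variables are 0, then $f=0$.
\item Suppose that exactly the unread target variables are 1. Since $k=rj$, invariant (b) says that no live leaf is exposed by $I_r$. So for every live leaf $v$, some $\tau_p$ with $p\in\Gamma(v)$ is unread and equals 1. Hence $f=1$.
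\end{itemize}
The tree gives the same output on both inputs, so it does not compute $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We will choose $\delta\le1$. Put $\lambda=\sqrt{rb\log n}$, so that $1\le rb\le\lambda\le\sqrt\delta\log n$. Use the construction of Section~\ref{sec: construction} with
\[
M=\lceil n^{1-\eps}\rceil,\qquad E=\lceil n^{\eps/2}\rceil,\qquad j=\left\lceil\frac{\lambda}{rb}\right\rceil,\qquad k=rj,\qquad w=16\lceil n^{1/j}\rceil.
\]
Then $(w/4)^j\ge n\ge M$, and Claim~\ref{claim: deterministic} gives $\Ddt{r}(f)\ge wM/4\ge n^{1-\eps}$.

We next bound $Lw_k$, letting implicit constants depend on $\eps$ only. We have $B\le64n^{1-\eps/2}$. It follows that $L=O(2^b\log n)$, and that $K=O(2^b)$ because $\log E\ge(\eps/2)\log n$. Also $(\log n)/j\le\lambda$ and $rjb\le2\lambda$. Therefore
\[
\log(Lw_k)=\log L+\log w+rj\log K=O(b+\log\log n)+O(\lambda)+O(rjb)=O(\lambda).
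\]
By Claim~\ref{claim: protocol}, $\Dcc{2}(f\circ g)\le2^{C\lambda}$ for a suitable constant $C$ and every $b$-bit gadget $g$.

The number of variables of $f$ is at most $2LBw_k\le n^{1-\eps/2}\cdot2^{O(\lambda)}$. Since $\lambda\le\sqrt\delta\log n$, this is at most $n$ when $\delta$ is small enough. We add dummy variables to reach exactly $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: threshold}]
The first item follows from Theorem~\ref{thm: cfkmp}. For the second, take $C$ and $\delta$ from Theorem~\ref{thm: main} with $\eps=1/2$. Choose $\gamma$ so that $r\gamma\le\delta$ and $C\sqrt{r\gamma}\le1/(4a)$. Then $\Ddt{r}(f)\ge n^{1/2}$ and $\Dcc{2}(f\circ g)^a\le n^{1/4}$.
\end{proof}

\begin{remark}\label{rmk: adaptive}
With $k+1$ batches, $f$ can be computed using at most $2w_k$ queries. At an internal node $v$, read one bit of each block in $\Gamma(v)$ and follow an edge whose label contradicts all these bits. At the leaf, read its $w_k$ target variables. So the protocol of Claim~\ref{claim: protocol} saves rounds of adaptivity, and it does not beat unrestricted decision trees.
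\end{remark}

\subsection{Randomized Complexity}

When $w$ is much larger than $2^L$, no adversary is needed. A uniformly random $z$ cuts any given edge below an unexposed node with overwhelming probability, so each batch advances by only one level. To hide the function value from random sampling we use $h$, whose table of target variables resembles a cheat sheet~\cite{ABK16}.

\begin{claim}\label{claim: randomized}
If $kwM\exp(-w/2^{L+1})<1/3$, then $\Rdt{k}(h)\ge wM/4$.
\end{claim}

\begin{proof}
Let $z$ be uniformly random, and let $\sigma(z)$ be the indicator vector of the live leaves. Then $h(z,0)=0$ and $h(z,\sigma(z))=1$. Suppose that a randomized $k$-batch tree of cost less than $wM/4$ computes $h$. By averaging, some deterministic tree in its support gives different outputs on these two inputs with probability at least $1/3$. The two runs are identical unless the run on $(z,0)$ reads $\sigma_v$ for a live leaf $v$. We show that this has probability less than $1/3$.

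Consider the run on $(z,0)$, and let $I_i$ be the set of variables read in the first $i$ batches. Call a node \emph{$i$-marked} if it is an internal node exposed by $I_i$, or a leaf whose target variable is in $I_i$. For $0\le i\le k$, let $A_i$ be the set of nodes at depth $i$ that have an $i$-marked descendant. Then $A_0=\emptyset$. The first part of Claim~\ref{claim: exposed} gives $|A_i|\le M+wM/4\le wM$.

For $1\le i\le k$, let $\mathcal E_i$ be the event that some $v\in A_i$ has a parent outside $A_{i-1}$, and the edge from that parent to $v$ is not cut. To bound its probability, condition on the first $i-1$ batches and on the full values of all blocks they touch. This determines $I_{i-1}$ and $I_i$, and hence $A_{i-1}$ and $A_i$. The blocks not touched by $I_{i-1}$ remain independent and uniform.

Let $v\in A_i$ have a parent $v'\notin A_{i-1}$. Then $v'$ is not exposed by $I_{i-1}$, so at least $w/2$ of the blocks in $\Gamma(v')$ are untouched. Each of them cuts the edge from $v'$ to $v$ independently with probability $2^{-L}$. A union bound over $A_i$ gives
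\[
\Pr[\mathcal E_i]\le wM(1-2^{-L})^{w/2}\le wM\exp(-w/2^{L+1}).
\]
By assumption, with probability greater than $2/3$ none of $\mathcal E_1,\dots,\mathcal E_k$ occurs. In that case every node of $A_i$ is dead, by induction on $i$. The set $A_k$ consists of exactly the leaves whose target variables were read, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: randomized}]
Use the construction with $k=r+1$ and $E=2$, and let $M$ tend to infinity. Then $B=32M$, $L=\lceil q\ln(32M)\rceil$ and $K=16L$. Choose $w=2^{L+3}L$. Since $M\le2^L$,
\[
kwM\exp(-w/2^{L+1})\le8kL\cdot4^Le^{-4L},
\]
which tends to 0. For large $M$, Claim~\ref{claim: randomized} therefore gives $\Rdt{r+1}(h)\ge wM/4$.

Put $\alpha=q\ln2$, and note that $\alpha<q$. As $b$ and $r$ are constants, we have $2^L=\Theta(M^\alpha)$ and $L=O(\log M)$. Hence the cost $c=3Lw_k$ in Claim~\ref{claim: protocol} and the lower bound satisfy
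\[
c=M^{\alpha+o(1)},\qquad wM/4=M^{1+\alpha+o(1)}.
\]
For large $M$ we get $\Rdt{r}(h)\ge\Rdt{r+1}(h)\ge c^{1+1/q}$, proving the first part.

For the second part take $S=\LEAF$, which has $n=LB\sum_{t<k}w_t=M^{1+\alpha+o(1)}$ variables. An $r$-batch tree for $\LEAF$ yields an $(r+1)$-batch tree for $h$ with one more query, namely the target variable of the leaf that it outputs. Thus
\[
\Rdt{r}(\LEAF)\ge wM/4-1=n^{1-o(1)}.
\]
The protocol of Claim~\ref{claim: protocol} costs $n^{\alpha/(1+\alpha)+o(1)}$, which is at most $n^{1-1/(q+1)}$ for large $M$.
\end{proof}

\begin{remark}
We do not know whether the quasi-polynomial gap in Theorem~\ref{thm: main} is the largest possible for constant $b$ and $r$. For $\IP_b$ with $b\ge2$, the gap is at most exponential. Indeed, given a two-message protocol of cost $c$, Bob can send his replies to all possible first messages at once. Theorem~\ref{thm: mss}, with the players' roles exchanged, then gives $\Ddt{1}(f)=O(c2^c)$.
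\end{remark}

\appendix

\section{The AND Gadget}\label{app: and}

Mande, Sanyal and Sherif~\cite[Section 4.1]{MSS22} conjectured a bound on what they call M\"obius pattern complexity. As they note, it would imply that $\Dcc{1}(\phi\circ\AND)\le R^{1-\Omega(1)}$ for every total Boolean function $\phi$, where $R$ is the real rank of the communication matrix of $\phi\circ\AND$. An addressing function with a unary address shows that this is false.

\begin{claim}
For every $d\ge1$ there is a total Boolean function $\phi$ on $2d$ bits such that the communication matrix of $\phi\circ\AND$ has rank at most $2d$, and $\Dcc{1}(\phi\circ\AND)\ge d$.
\end{claim}

\begin{proof}
For $a,s\in\zone^d$, let
\[
\phi(a,s)=\sum_{i=1}^ds_i\,a_1\cdots a_{i-1}(1-a_i).
\]
Only the term indexed by the first zero of $a$ can be nonzero, so $\phi$ is Boolean. The polynomial has $2d$ monomials, and each contributes a matrix of rank one after composition with $\AND$.

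If Alice holds $(1^d,s)$ and Bob holds $(1^{i-1}0^{d-i+1},1^d)$, then the value of $\phi\circ\AND$ is $s_i$. So Alice must send different messages for all $2^d$ strings $s$.
\end{proof}

\end{document}
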